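# Electron Pairing in the Supersymmetric U Model in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $gl(2|1)$-invariant electron model of Bracken, Gould, Links and Zhang is defined in every dimension, but its exact solution is confined to the chain. We give rigorous results at all fillings and in every dimension $d$, for attractive couplings $-1<U<0$. A similarity transformation reveals a hidden spin-reflection positivity. On any connected graph, the ground state with an even electron number is then a unique singlet, and its energy is convex in the number of pairs. The boundaries of the partially filled phase are found exactly. For $U$ close to $-1$ we prove a pairing gap that is uniform in the volume: at chemical potential $\mu>0$, the one-electron gap lies between $\mu-16d(1+U)^{1/(d+2)}$ and $\mu$. A spin gap and exponential decay of the one-particle density matrix follow.

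---

Supersymmetry has been a productive guide to solvable models of correlated electrons. After the $gl(2|2)$ model of Essler, Korepin and Schoutens [1], Bracken, Gould, Links and Zhang [2] found a $gl(2|1)$-invariant model with a free coupling, now called the supersymmetric $U$ model. They wrote it on a $d$-dimensional lattice and showed that it is integrable for $d=1$. Its Bethe ansatz thermodynamics, which involves bound pairs in the attractive regime [3], and its anisotropic and multicomponent extensions [4] also concern the chain. For $d\ge2$ we know of no rigorous result on its ground state at intermediate filling. The exact ground states of [1,5] rely on an $\eta$-paired eigenstate, which is not available here.

More is known for the attractive Hubbard model. Lieb [6] proved that its even ground state is a unique singlet. Grover [7] recently proved a spin gap in any dimension, provided that the on-site cost of an unpaired electron exceeds $1+\sqrt2$ times the norm of the hopping matrix. Mishra and Senthilkumar [8] proved superconducting order at half filling and strong coupling. These results do not cover the $U$ model. Its correlated hopping is not of the form Lieb's argument requires. Supersymmetry also ties its on-site energies to its hopping, so it has no atomic limit.

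This Letter establishes pairing in the $U$ model in arbitrary dimension. There are two new ingredients. One is a non-unitary transformation that makes the model spin-reflection positive. The other is a comparison of an unpaired electron with a pair that follows the same path, which accounts for the large hopping without expanding in it.

Let $\Lambda$ be a connected graph with $V\ge2$ sites, maximal degree $z$ and distance $|x-y|$. By the torus we mean $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$, for which $z=2d$. With the usual Fermi operators put
$$b_i^\dagger=c^\dagger_{i\uparrow}c^\dagger_{i\downarrow},\qquad D_i=n_{i\uparrow}n_{i\downarrow},\qquad P_i=(1-n_{i\uparrow})(1-n_{i\downarrow}).$$
Throughout, $-1<U<0$, $u=-U$ and $\epsilon=1+U$. Up to a constant $U/2$ per bond, the hamiltonian (4) of [2] is $H=\sum_{\langle ij\rangle}h_{ij}$, where
$$
\begin{aligned}
h_{ij}={}&n_i+n_j+U(D_i+D_j)+U(b_i^\dagger b_j+b_j^\dagger b_i)\\
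&-\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma})\,\epsilon^{(n_{i,-\sigma}+n_{j,-\sigma})/2}.
\end{aligned}\tag{1}
$$
Let $E(k,l)$ be the lowest energy in the sector $(N_\uparrow,N_\downarrow)=(k,l)$, and put
$$E_k=E(k,k),\qquad \mu_k=\tfrac12(E_{k+1}-E_k),\qquad \Omega(\mu)=\min_{k,l}\,[E(k,l)-\mu(k+l)].$$

**Theorem 1.** *For every $\Lambda$ and every $-1<U<0$:*

*(a) $0=E_0=E_1<E_2$, and $E_{k+1}+E_{k-1}\ge2E_k$.*

*(b) $E(k,l)\ge\frac12(E_k+E_l)$, strictly if $k\ne l$ and $k+l\ge2$.*

*(c) The ground state $\Psi_k$ with $2k$ electrons is unique and is a spin singlet. Moreover, $E(k,k-1)\le E_k$.*

**Theorem 2.** *Let $\epsilon\le\frac12$ and $\kappa>0$, and put*
$$s(\kappa)=\max_x\sum_ye^{-\kappa|x-y|},\qquad \eta=z\left[9\epsilon+\cosh\kappa-1+2\sqrt\epsilon\,s(\kappa)\right].$$
*Then*
$$E(k,l)\ge E_k-\eta\,(k-l)\qquad\text{for all }k\ge l.\tag{2}$$
*On the torus, suppose that $\theta=\epsilon^{1/(d+2)}\le\frac19$. Then (2) holds with $\eta=8z\theta$. If also $\mu_k\ge8z\theta$, then*
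$$|\langle\Psi_k|c^\dagger_{x\sigma}c_{y\sigma}|\Psi_k\rangle|\le Ce^{-\gamma|x-y|},\tag{3}$$
*where $C,\gamma>0$ depend only on $d$ and $U$.*

To see what (2) means, let $\Delta(\mu)$ be the lowest value of $H-\mu N-\Omega(\mu)$ on states with odd $N$. For $\mu>0$, inequality (2) and Theorem 1(c) give
$$\mu-\eta\le\Delta(\mu)\le\mu .\tag{4}$$
So the gap is determined asymptotically as $U\to-1$, uniformly in the volume.

At fixed $N=2k<2V$, a multiplet of spin $S$ has a member in the sector $(k+S,k-S)$. By (2) and convexity, its energy is at least
$$E_k+2S(\mu_k-\eta).\tag{5}$$
We show at the end that on large tori $\mu_k$ is bounded below at any fixed positive density, uniformly as $U\to-1$. Hence *for every $d$ and $\rho>0$ there is $U_0>-1$ such that, for $-1<U<U_0$, the model has a volume-independent spin gap at all densities $2k/V\ge\rho$.*

We first exhibit the positivity. Let $v_i$ be the standard basis of $\mathbb C^V$. To each *ordered* bond $(i,j)$ attach the matrix $a_{ij}=(v_i-v_j)v_i^T$ and its second quantization
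$$A_{ij\sigma}=(c^\dagger_{i\sigma}-c^\dagger_{j\sigma})c_{i\sigma}.$$
Both are idempotent. Define
$$\tilde H=\sum_{(i,j)}\left(A_{ij\uparrow}+A_{ij\downarrow}+UA_{ij\uparrow}A_{ij\downarrow}\right).\tag{6}$$
On expansion, (6) has the same diagonal and pair-hopping terms as (1). Its amplitude for a single hop from $i$ to $j$ is $-\epsilon^{n_{i,-\sigma}}$. Conjugation by the Gutzwiller factor $G=\epsilon^{\sum_iD_i/2}$ multiplies this amplitude by $\epsilon^{(n_{j,-\sigma}-n_{i,-\sigma})/2}$. Therefore, bond by bond,
$$H=G\tilde HG^{-1}.$$
A similar splitting into one-way terms is familiar from noncompact spin chains and the harmonic process [9].

As in [6], regard a state in the sector $\wedge^k\mathbb C^V\otimes\wedge^l\mathbb C^V$ as a matrix $\Psi_{IJ}$, where $I$ and $J$ are the sites occupied by up and down electrons. We write the down creation operators in reverse order, so that $b_i^\dagger$ acts for $k=l$ as $\Psi\mapsto c_i^\dagger\Psi c_i$. The operator
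$$\Theta_{ij}(w)=(1-wA_{ij\uparrow})(1-wA_{ij\downarrow})$$
acts as $\Psi\mapsto\Gamma\Psi\Gamma^T$, with the real matrix $\Gamma=1-wA_{ij}$. Moreover,
$$\tilde H=c-M,\qquad M=u^{-1}\sum_{(i,j)}\Theta_{ij}(u),\qquad c=u^{-1}\sum_{(i,j)}1.\tag{7}$$
Thus $M$ preserves the cone of positive semidefinite matrices.

We use the Perron–Frobenius theory of such maps [10], on this cone or on a direct sum of such cones:

- The spectral radius is an eigenvalue, with an eigenvector in the cone.
- The spectral radius is at least $\lambda$ if $M\Phi\ge\lambda\Phi$ for some $0\ne\Phi\ge0$. It is at most $\lambda$ if $M\Phi\le\lambda\Phi$ for some $\Phi>0$.
- For a map $\Psi\mapsto\sum\Gamma\Psi\Gamma^\dagger$, the corresponding eigenspace is one-dimensional if the $\Gamma$'s have no common nontrivial invariant subspace.

In particular, $c-E_k$ is the spectral radius of $M$ in the sector $(k,k)$. Theorem 1 is now proved in four steps.

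*Step 1: Supersymmetry.* Let $W\subset\mathbb C^V$ be the subspace of vectors whose components sum to zero. The supercharge $Q=\sum_ic_i$ commutes with every $A_{ij}$. On $\wedge^k\mathbb C^V$ its kernel is $\wedge^kW$ and its image is $\wedge^{k-1}W$. Hence $\tilde H$ is block triangular in the sector $(k,l)$, with diagonal blocks
$$[p,q]=\wedge^pW\otimes\wedge^qW,\qquad p\in\{k-1,k\},\quad q\in\{l-1,l\},\quad 0\le p,q\le V-1 .$$
Let $\omega_p$ be the lowest eigenvalue in $[p,p]$.

For a single bond, $W$ is one-dimensional and the eigenvalue in $[p,q]$ is $2(p+q+Upq)$. So $h_{ij}$ has eigenvalues $0$, $2$ and $4+2U$, with multiplicities $4$, $8$ and $4$, in agreement with [2]. Its zero modes have at most one electron of each spin. They are symmetric under exchange of the two sites, because the exchange acts trivially on $\mathbb C^2/W$.

It follows that $H\ge0$. A zero-energy state is invariant under all permutations of the sites and never has two equal spins on a bond. It therefore has $N_\uparrow,N_\downarrow\le1$, so $E_2>0$. The block $[0,0]$ gives $E_0=E_1=0$.

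*Step 2: Unbalanced sectors.* For real vectors $\xi,\xi'\in\wedge^k\mathbb C^V$ and $\zeta,\zeta'\in\wedge^l\mathbb C^V$,
$$\xi'^{\,T}M^n(\xi\zeta^T)\,\zeta'=u^{-n}\sum_\Gamma(\xi'^{\,T}\Gamma\xi)(\zeta'^{\,T}\Gamma\zeta),$$
where $\Gamma$ runs over words of length $n$ in the operators $1-uA_{ij}$. Apply the Cauchy–Schwarz inequality, as in [11], take $n$th roots and let $n\to\infty$. This gives
$$c-E(k,l)\le\sqrt{(c-E_k)(c-E_l)}.$$
Hence $E(k,l)\ge\frac12(E_k+E_l)$, strictly if $E_k\ne E_l$. The same argument bounds the block $[p,q]$ below by $\frac12(\omega_p+\omega_q)$.

*Step 3: Convexity.* We use stable polynomials [12], which have recently been applied to the Hubbard model [8,13]. For a state with $N_\uparrow=N_\downarrow$, not necessarily of fixed $N$, define a polynomial in a complex $V\times V$ matrix $Z$ by
$$F_\Psi(Z)=\sum_{I,J}\Psi_{IJ}\det Z_{IJ}.$$
Call $\Psi$ *stable* if $F_\Psi$ has no zero in the convex domain $\mathfrak h=\{Z:(Z-Z^\dagger)/2i>0\}$.

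A real invertible one-particle map $g$, applied to both spins, replaces $F(Z)$ by $F(g^TZg)$ and so preserves stability. This covers $e^{-\tau(A_\uparrow+A_\downarrow)}$ for each ordered bond.

Next consider $e^{\tau uA_\uparrow A_\downarrow}=1+wA_\uparrow A_\downarrow$, where $w\ge0$. Since $a_{ij}$ is a real idempotent of rank one, a real change of basis turns $A_\sigma$ into $n_{1\sigma}$. The operator then sends $F$ to $F+wR$, where $R$ collects the terms with $1\in I\cap J$. Put $F'=\partial F/\partial Z_{11}$, which does not depend on the first row or column of $Z$. By Hurwitz's theorem,
$$F'(Z)=\lim_{t\to\infty}F(Z+itv_1v_1^T)/(it)$$
either vanishes identically or has no zero in $\mathfrak h$.

In the first case $R=0$, because minors are linearly independent. In the second, $F(Z)+\zeta F'(Z)\ne0$ for $\operatorname{Im}\zeta\ge0$, so $\operatorname{Im}(F/F')>0$ on $\mathfrak h$. Multiply the first row and the first column of $Z$ by $t>0$. This preserves both $\mathfrak h$ and $F'$, while $t^{-2}F\to R$ as $t\to\infty$. Hence $\operatorname{Im}(R/F')\ge0$, and $F+wR$ has no zero in $\mathfrak h$.

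Let $\phi_k$ be the identity matrix in the sector $(k,k)$. The state $\sum_k\phi_k$ has $F=\det(1+Z)$ and is stable. By the Trotter formula and Hurwitz's theorem, so is $e^{-t\tilde H}\sum_k\phi_k$; its polynomial cannot vanish identically, since the constant term remains $1$. Taking $Z=\zeta\mathbf 1$ shows that the real polynomial
$$\sum_kf_k(t)\zeta^k,\qquad f_k(t)=\operatorname{Tr}(e^{-t\tilde H}\phi_k)=\langle\phi_k|e^{-tH}|\phi_k\rangle,$$
has only real zeros. The last equality holds because $G$ acts on $\phi_k$ as a scalar. Newton's inequalities give $f_k^2\ge f_{k-1}f_{k+1}$.

Choose a Perron eigenvector with $0\le\Phi\le\phi_k$. Then
$$f_k(t)\ge e^{-tE_k}\operatorname{Tr}\Phi,\tag{8}$$
so $-t^{-1}\log f_k(t)\to E_k$. This proves (a). In particular $E_1<E_2<\dots<E_V$, which together with Step 2 proves (b).

*Step 4: Uniqueness.* For $1\le k<V$, Steps 1 and 2 give $E_k=\min(\omega_{k-1},\omega_k)$. Since $\omega_k\ge E_{k+1}>E_k$, we get $E_k=\omega_{k-1}$, and the other three blocks lie strictly higher. The equality $E_V=\omega_{V-1}$ is immediate. The block $[k-1,k-1]$ also occurs in the sector $(k,k-1)$, so $E(k,k-1)\le E_k$.

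For distinct $i,j,m$ one has $[a_{ij},a_{jm}]=a_{im}-a_{ij}$. As $\Lambda$ is connected, the bond matrices generate all the $a_{im}$, and these restrict to a spanning set of $gl(W)$. They therefore act irreducibly on $\wedge^{k-1}W$. Since $\tilde H$ is diagonalizable, the Perron–Frobenius theorem shows that $E_k$ is simple in the sector $(k,k)$.

Finally, (a) and (b) give $E(k+1,k-1)>E_k$, which excludes a ground state with $S\ge1$. This proves (c). ∎

Theorem 1 reduces some many-body questions to solvable two-body ones. The ground state of $H-\mu N$ is empty for $\mu<0$, completely filled for $\mu>\mu_c=\mu_{V-1}$, and partially filled in between. On $\wedge^{V-1}\mathbb C^V$ the operator $A_{ij}$ acts as $1-a_{ij}^T$. Also $\sum a_{ij}=\mathcal L$ is the graph Laplacian. So in the two-hole sector
$$E_V-\tilde H=\epsilon(\mathcal L\otimes1+1\otimes\mathcal L)+u\sum_{(i,j)}a_{ij}^T\otimes a_{ij}^T .$$
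On the torus we may average the Perron eigenvector over translations, so that it has the form $f(x-y)$. With $\lambda_q=2\sum_{a=1}^d(1-\cos q_a)$, its Fourier transform obeys
$$\mu_c\hat f_q=\epsilon\lambda_q\hat f_q+\frac uV\sum_{q'}\lambda_{q'}\hat f_{q'}.$$
The matrix on the right is nonnegative, so a positive solution gives its largest eigenvalue. Thus, in every dimension, $\mu_c$ is the unique root above $\epsilon\max_q\lambda_q$ of
$$\frac{|U|}{V}\sum_q\frac{\lambda_q}{\mu_c-(1+U)\lambda_q}=1 .\tag{9}$$

The first excitation can also be located. Let $\lambda_*$ be the smallest nonzero eigenvalue of $\mathcal L$, and let $\Pi$ be the orthogonal projector on $W$. The blocks $[p,0]$ and $[0,p]$ with $p\ge1$ describe free fermions and have minimum $\lambda_*$. The blocks with $p,q\ge1$ are bounded below by $\omega_1$. Direct calculation gives
$$\tilde H\Pi=2(\epsilon+u/V)\mathcal L\ge2\epsilon\lambda_*\Pi,$$
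so $\omega_1\ge2\epsilon\lambda_*$. For $-\frac12\le U<0$ the lowest nonzero eigenvalue of $H$ is therefore exactly $\lambda_*$ on every graph. This last estimate parallels that of [14] for the harmonic process.

We turn to Theorem 2. In the occupation basis each site is empty, holds a pair, or holds an unpaired electron. Up to fermionic signs, the off-diagonal terms of (1) are the following moves:

- a pair hops to an empty site, with amplitude $u$;
- an unpaired electron hops to an empty site, with amplitude $1$;
- an unpaired electron changes places with a pair, with amplitude $\epsilon$;
- a pair next to an empty site breaks into two unpaired electrons, or the reverse, with amplitude $\sqrt\epsilon$.

We follow the world lines of unpaired electrons, an idea taken from [7,15]. Unlike those works, we cannot expand in the second move. On the torus the on-site cost of an unpaired electron is $\max(z-\mu,\mu-z\epsilon)$. By (9), this never exceeds the hopping norm $z$ when $0\le\mu\le\mu_c$. The proof again has four steps.

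*Step 1: Marked electrons.* Let $r=(r_1,\dots,r_m)$ be distinct sites. Let $\mathcal F_r$ be the space of states with $n$ electrons of each spin on $\Lambda\setminus r$. A vector $\psi\in\mathcal F_r$ will stand for $c^\dagger_{r_1\sigma_1}\cdots c^\dagger_{r_m\sigma_m}\psi$, in which $m$ unpaired electrons are marked and labelled.

Keep all terms of $H$ except the moves that destroy a marked electron. This defines a self-adjoint operator on $\bigoplus_r\mathcal F_r$,
$$H_m=H_{\Lambda\setminus r}+2\beta-\mathsf P-\mathsf T+\epsilon(\mathsf D+\mathsf X).\tag{10}$$
Here $\beta\le zm$ counts the bonds touching $r$. The operators $\mathsf P$ and $\mathsf D$ sum $P_j$ and $D_j$ over the bonds from a marked site to an unmarked site $j$. The operator $\mathsf T$ moves a marked electron to an empty neighbour, and $\mathsf X$ exchanges it with a neighbouring pair.

The diagonal part of (10) follows from $n_j+UD_j=1-P_j+\epsilon D_j$. Because the marked creation operators stay in the order of their labels, $\mathsf T$ carries no fermionic sign. The sign in $\mathsf X$ will not matter. Each of $\mathsf P$, $\mathsf T$ and $\mathsf X$ has norm at most $zm$.

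We claim that
$$H_m\ge E_{n+m}-9z\epsilon\,m .\tag{11}$$

*Step 2: Replacing marked electrons by pairs.* To prove (11), use the identity
$$A_{\uparrow}+A_{\downarrow}-uA_{\uparrow}A_{\downarrow}=(1-2\epsilon)\,[1-\Theta(1)]+4\epsilon\,[1-\Theta(\tfrac12)].\tag{12}$$
Its coefficients are nonnegative for $\epsilon\le\frac12$. The anticommutation relations give
$$\Theta_{ij}(1)\,b_i^\dagger=\Theta_{ij}(1)\,b_j^\dagger=b_j^\dagger P_i .\tag{13}$$
Define
$$B\psi=\sum_rb^\dagger_{r_1}\cdots b^\dagger_{r_m}\psi_r .$$
If all the matrices $\psi_r$ are positive semidefinite and not all zero, then $0\ne B\psi\ge0$.

Apply $\tilde H$ to one term of $B\psi$. Bonds that do not touch $r$ commute with the $b^\dagger_{r_a}$. On the other bonds use (12) and drop the terms $-4\epsilon\,\Theta(\frac12)$, whose contribution is negative semidefinite. By (13), $\Theta_{ij}(1)$ then acts in one of three ways:

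- it produces the hop in $\mathsf T$ if only $i$ is marked;
- it produces $P_i$ if only $j$ is marked;
- it gives zero if both are marked.

In the order of the cone we therefore have $\tilde HB\psi\le B\tilde H'\psi$, where
$$\tilde H'=\tilde H_{\Lambda\setminus r}+2(1+2\epsilon)\beta-(1-2\epsilon)(\mathsf P+\mathsf T).$$

The operator $G$ commutes with $\mathsf P$ and $\mathsf T$. So $\tilde H'$ is similar to the self-adjoint operator $H'$ obtained by replacing $\tilde H_{\Lambda\setminus r}$ with $H_{\Lambda\setminus r}$. Also, $\tilde H'$ is a constant minus a cone-preserving map. Its lowest eigenvalue $E'$ therefore has an eigenvector $\psi$ in the cone.

For this eigenvector, $MB\psi\ge(c-E')B\psi$ in the sector $(n+m,n+m)$. Hence $E'\ge E_{n+m}$. Finally,
$$H_m-H'=-4\epsilon\beta-2\epsilon(\mathsf P+\mathsf T)+\epsilon(\mathsf D+\mathsf X)\ge-9z\epsilon\,m,$$
which proves (11). The hopping of order one has cancelled in this difference.

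*Step 3: World lines.* Fix $\mu>\eta$ and put $K=H-\mu N-\Omega(\mu)$. Let $\alpha$ and $\alpha'$ be occupation states in the sector $(k,l)$. The Dyson series about the diagonal part of $K$ writes $\langle\alpha'|e^{-tK}|\alpha\rangle$ as an absolutely convergent sum over histories of moves.

In a history, each unpaired electron traces a *segment*, from its birth (or time $0$) to its death (or time $t$). Join two segments at a *turning point* when they are born together or die together. This produces closed loops, and open lines whose ends lie at times $0$ or $t$. Along a line, the spin and the direction of time reverse together. A line that returns to its starting time thus has ends of opposite spin. Consequently at least $|k-l|$ lines run from $0$ to $t$.

Mark all segments of open lines. Label them by following the lines in a fixed order, each from its first end in a fixed ordering of the boundary points. The *skeleton* of the history records the space-time endpoints of the marked segments and, at each turning point, which of the two sites carries the pair.

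For a fixed skeleton, the sum over histories is a matrix element of a product of operators $e^{-\tau K_m}$, where
$$K_m=H_m-\mu(m+2n)-\Omega(\mu).$$
These factors are separated by operators of norm at most $\sqrt\epsilon$, which create or destroy two marked electrons at prescribed sites.

Conversely, every history generated by this product has the given skeleton, since its unmarked segments neither reach the boundary times nor join marked ones. The unmarked electrons start as pairs and always have $N_\uparrow=N_\downarrow$, so (11) applies. Since $E_{n+m}-2\mu(n+m)\ge\Omega(\mu)$, it gives
$$K_m\ge m(\mu-9z\epsilon).$$

We obtain spatial decay by the Combes–Thomas method [16]. Suppose that segment $a$ starts at site $x_a$, ends at site $y_a$ and lasts a time $\tau_a$. Let
$$Y=\exp\Big(\kappa\sum_a|r_a-x_a|\Big),$$
where the sum runs over the marked segments currently present. Conjugation by $Y$ affects only $\mathsf T$ and $\epsilon\mathsf X$. In the self-adjoint part, it multiplies each of their matrix elements by $1$ or $\cosh\kappa$. Each marked electron has at most $z$ moves, of amplitude at most $1$. Hence
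$$\|Ye^{-\tau K_m}Y^{-1}\|\le e^{-m\delta\tau},\qquad \delta=\mu-9z\epsilon-z(\cosh\kappa-1).$$
The factor in $Y$ belonging to segment $a$ equals $1$ at its start and $e^{\kappa|x_a-y_a|}$ at its end. A skeleton with $\nu$ turning points therefore has amplitude at most
$$\epsilon^{\nu/2}\prod_ae^{-\delta\tau_a-\kappa|x_a-y_a|}\tag{14}$$
in absolute value.

*Step 4: Summation.* Take $0<\Delta<\mu-\eta$, so that $\delta-\Delta>2z\sqrt\epsilon\,s(\kappa)$. We sum (14) one line at a time, ignoring the constraints between lines.

Summing over the far endpoint of a segment gives at most $s(\kappa)$. Each turning point has at most $2z$ choices and one time integration. The duration of the last segment is fixed by the others. A line from $0$ to $t$ has total duration at least $t$, so such lines from a given starting point contribute at most
$$e^{-\Delta t}\,s(\kappa)\sum_{\nu\ge0}\left(\frac{2z\sqrt\epsilon\,s(\kappa)}{\delta-\Delta}\right)^{\nu}.$$
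The series converges. Any other line obeys the same bound without the factor $e^{-\Delta t}$.

There are at most $V$ open lines, so
$$|\langle\alpha'|e^{-tK}|\alpha\rangle|\le C'e^{-\Delta|k-l|t},$$
with $C'$ independent of $t$. Take the trace over the sector, let $t\to\infty$, and then let $\Delta\to\mu-\eta$. This gives
$$E(k,l)-\mu(k+l)\ge\Omega(\mu)+(\mu-\eta)|k-l| .\tag{15}$$
For $\mu\le\eta$, inequality (15) is trivial. By Theorem 1 we can choose $\mu$ so that $\Omega(\mu)=E_k-2\mu k$, and then (15) becomes (2).

On the torus take $\kappa=3\sqrt\theta\le1$. Then
$$s(\kappa)\le\coth^d(\kappa/2)\le(3/\kappa)^d=\theta^{-d/2},\qquad \cosh\kappa-1\le5\theta,\qquad 9\epsilon\le\theta/9 .$$
Hence $\eta<8z\theta$.

To prove (3), take $x\neq y$ and $\mu=\mu_k$, so that $K\ge0$ and $K\Psi_k=0$. By (8), $\langle\phi_k|\Psi_k\rangle\ne0$. The correlation in (3) is therefore the limit as $t\to\infty$ of
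$$\frac{\langle\phi_k|e^{-tK}c^\dagger_{x\sigma}c_{y\sigma}e^{-tK}|\phi_k\rangle}{\langle\phi_k|e^{-2tK}|\phi_k\rangle}.$$

The state $\phi_k$ contains no unpaired electron, and the inserted operator starts or ends one segment at each of $x$ and $y$. Each history thus has exactly one open line, which joins $x$ to $y$. Outside the time span of this line the evolution is $e^{-\tau K}$. In the sector $(k,k)$ this is a contraction converging to the projector on $\Psi_k$.

By dominated convergence, the correlation is bounded by the sum of (14) over such lines. There are two initial time directions, and $|x-y|\le\nu+\sum_a|x_a-y_a|$. For $0<\gamma<\kappa$ the sum is therefore at most
$$2e^{-\gamma|x-y|}\,\bar s\sum_{\nu\ge0}\left(\frac{2z\sqrt\epsilon\,e^\gamma\bar s}{\delta}\right)^\nu,\qquad \bar s=\coth^d\frac{\kappa-\gamma}{2}.$$
Since $\mu\ge8z\theta$, we have $\delta>2.8\,z\theta$, so the ratio of this series is below $\frac34$ at $\gamma=0$. A sufficiently small $\gamma>0$, depending only on $d$ and $U$, gives (3). ∎

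It remains to bound $\mu_k$ from below on the torus, as announced after (5). Let $N=2k\ge\rho V$ and $\ell=\lceil4/\rho\rceil$. Cut a Hamiltonian path of the torus into disjoint paths of $\ell$ sites, leaving fewer than $\ell$ sites over.

By Step 1 of the proof of Theorem 1, the hamiltonian of one such path is strictly positive on states with three or more electrons. This remains true at $U=-1$: the zero eigenvalue of $h_{ij}$ stays isolated there, so its zero modes keep the two properties used. By compactness there is a lower bound $g_\ell>0$ valid for all $-1\le U\le-\frac12$.

Every configuration has at least $(N-2V/\ell-2\ell)/(2\ell)$ paths with three or more electrons. For $N\ge8\ell$ this number is at least $N/(8\ell)$. Since all $h_{ij}\ge0$, convexity gives
$$\mu_k\ge\frac{E_k}{N}\ge\frac{g_\ell}{8\ell}.$$
This bound is independent of $L$ and $U$, whereas $8z\theta\to0$ as $U\to-1$.

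Theorem 1 and equation (9) hold throughout the attractive range. The volume-independent gap is proved only in a narrow range of $U$ near $-1$, and the constants have not been optimized. We have not proved off-diagonal long-range order, and the method does not apply for $U>0$.
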